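\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cM}{(\mathcal{M})}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\PSL}{\mathrm{PSL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\title{Micro-supported actions and lattice embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gamma$ be a countable group with a faithful, minimal and extremely proximal action that is not topologically free, and let $G$ be a locally compact group in which $\Gamma$ is a lattice. We prove that when $G$ maps densely to a product of two locally compact groups, $\Gamma$ cannot inject into both factors. This removes the amenability and co-amenability assumptions from a theorem of Le Boudec. The result also holds for every finitely generated simple group with a micro-supported action, with no proximality assumption. In both cases we show that $G$ has a largest closed normal subgroup meeting $\Gamma$ trivially.
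\end{abstract}

\section{Introduction}

Which locally compact groups contain a given countable group $\Gamma$ as a lattice? Bader--Furman--Sauer \cite{BFS} obtained a general structure theorem for a class that includes many linear groups and acylindrically hyperbolic groups. Their theorem assumes that $\Gamma$ has no infinite amenable commensurated subgroup, and it says little about totally disconnected ambient groups. Le Boudec \cite{LB} studied the question for groups of a different nature, whose largest amenable uniformly recurrent subgroup (URS) comes from an extremely proximal action. He found obstructions to product decompositions of the ambient group.

We show here that amenability plays no role in these obstructions. They are caused by the presence of elements with small support.

\subsection*{The groups under consideration}

An action of $\Gamma$ on a compact space $Z$ is \textbf{minimal and extremely proximal} if every proper closed subset can be mapped into every non-empty open subset by an element of $\Gamma$. It is \textbf{topologically free} if no non-trivial element fixes a non-empty open set pointwise. The \textbf{envelope} $E$ of the action is the subgroup generated by the elements that do fix a non-empty open set pointwise. For a minimal action of a countable group, this is the envelope of the stabilizer URS \cite[Lem.\ 3.7]{LB}.

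A faithful action on a non-empty Hausdorff space $X$ is \textbf{micro-supported} if every non-empty open set contains the support of a non-trivial element. A non-empty open set is \textbf{wandering} for an element $t$ if its images under the powers of $t$ are pairwise disjoint.

\begin{defi}\label{def-class}
A group $\Gamma$ belongs to the class $\cM$ if it has a faithful micro-supported action on a Hausdorff space $X$, and a simple normal subgroup $M$ with trivial centralizer, such that at least one of the following holds:
\begin{itemize}
\item[(W)] some element of $M$ has a wandering open set in $X$;
\item[(F)] $M$ is finitely generated.
\end{itemize}
\end{defi}

Every non-trivial normal subgroup of $\Gamma$ then contains $M$, so $M$ is the \textbf{monolith} of $\Gamma$. The class $\cM$ contains every group with a faithful, minimal and extremely proximal action that is not topologically free, and in that case $M=[E,E]$ (Proposition \ref{prop-EP}). This covers Thompson's groups $T$ and $V$, the twisted Brin--Thompson groups \cite{BZ}, and the groups to which the main theorem of \cite{LB} applies non-trivially. The class also contains Thompson's group $F$, and the alternating full groups of minimal expansive Cantor actions of finitely generated groups \cite{Nek}.

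\subsection*{Lattices and direct products}

Let $\Gamma$ be a countable group whose largest amenable URS is the stabilizer URS of a faithful, minimal and extremely proximal action, with envelope $E$. Let $\Gamma$ be a lattice in $G$. Theorem 1.1 of \cite{LB} makes two assertions. If $E$ is finitely generated and co-amenable in $\Gamma$, then $G$ is not a direct product of two non-compact groups. If $E$ has finite index and finite abelianization, then $G$ does not even map densely to such a product. The proof shows that two non-trivial boundaries of $G$ are never disjoint, so that one factor has to be amenable. Both amenability assumptions enter at this step.

The closest later work that we know of is that of Caprace--Le Boudec \cite{CLB}, on commensurated subgroups of finitely generated groups with a minimal micro-supported action on a compact space. Under an assumption on proper quotients, they show that a suitably non-trivial commensurated subgroup forces the existence of a compressible open set. For alternating full groups they also show that the action extends to every Schlichting completion. For particular groups, information of this kind (see also \cite{LBW}) gives another way to rule out lattice embeddings in products. The results below require no knowledge of the commensurated subgroups, and in case (W) no finite generation.

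\subsection*{Results}

\begin{thm}\label{thm-EP}
Let $\Gamma$ be a countable group with a faithful, minimal and extremely proximal action that is not topologically free, and let $E$ be the envelope of this action. Suppose that $\Gamma$ is a lattice in a locally compact group $G$.
\begin{enumerate}[label=(\alph*)]
\item For every continuous morphism with dense image $G\to G_1\times G_2$ to a product of locally compact groups, $[E,E]$ has trivial image in one of the factors.
\item If $E$ is finitely generated, or more generally if some finite subset of $E$ has finite centralizer in $\Gamma$, then $G$ is not a direct product of two non-compact groups.
\item If $E$ has finite index in $\Gamma$ and finite abelianization, then one of the factors in (a) is compact.
\end{enumerate}
\end{thm}

Some remarks on this statement:

\begin{enumerate}[itemsep=1ex,leftmargin=0.7cm,label=\arabic*)]
\item Parts (b) and (c) contain \cite[Th.\ 1.1]{LB}, apart from the degenerate case where $\Gamma$ is finite. The stabilizer URS need not be amenable, and $E$ need not be co-amenable. Under those two assumptions, (a) is a step of the proof in \cite{LB}.
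\item The theorem applies to $C^*$-simple groups such as $V$ \cite{LBMB}, which have no non-trivial amenable URS. It also applies to groups acting on a locally finite tree, minimally and with no finite orbit of vertices or ends, as soon as a non-trivial element fixes a half-tree. In contrast with \cite[Cor.\ 1.3]{LB}, end stabilizers may be non-amenable.
\item The assumption in (b) cannot be dropped, even when $E$ is co-amenable. In (a) it can happen that $G=G_1\times G_2$ with both factors non-amenable, so the method of \cite{LB} cannot give the theorem. See Example \ref{ex-SV}.
\end{enumerate}

Theorem \ref{thm-EP} is deduced from the next result, in which $\Gamma$ need not be countable and its image need not be discrete. We call a subgroup $\Delta$ of a locally compact group $G$ \textbf{cofinite} if $G/\overline{\Delta}$ has an invariant probability measure. Lattices and dense subgroups are cofinite.

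\begin{thm}\label{thm-main}
Let $\Gamma$ be a group in $\cM$, with monolith $M$. Let $(\varphi_1,\varphi_2):\Gamma\to G_1\times G_2$ be a homomorphism with cofinite image in a product of locally compact groups. Then $\varphi_1$ or $\varphi_2$ is trivial on $M$.
\end{thm}

In case (F) there is no assumption on the dynamics besides small supports, and we obtain:

\begin{cor}\label{cor-simple}
Let $\Gamma$ be a finitely generated simple group with a faithful micro-supported action on a Hausdorff space. A locally compact group in which $\Gamma$ is a lattice has no continuous morphism with dense image to a product of two non-compact locally compact groups.
\end{cor}

Two of the main sources of finitely generated simple groups are therefore disjoint: lattices in products \cite{BM,CR} on one side, and micro-supported groups of homeomorphisms on the other. Without (W) or (F), both the theorem and the corollary fail (Example \ref{ex-alt}).

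Our last result concerns the normal subgroups of the ambient group.

\begin{thm}\label{thm-normal}
Let $\Gamma$ be a group in $\cM$, with monolith $M$. Suppose that $\Gamma$ is a cofinite subgroup of a locally compact group $G$, for instance a lattice.
\begin{enumerate}[label=(\alph*)]
\item There is a closed normal subgroup $R$ of $G$, with $R\cap\Gamma=1$ and $G/R$ totally disconnected, such that every closed normal subgroup of $G$ either lies in $R$ or contains $M$.
\item If $M$ has finite index in $\Gamma$, then $R$ is the largest closed normal subgroup of $G$ that is not cocompact. Moreover $G/R$ has a smallest non-trivial closed normal subgroup, which is cocompact and topologically simple.
\end{enumerate}
\end{thm}

For the lattices considered in \cite{LB}, with $E$ co-amenable, $R$ is the amenable radical of $G$. This follows from \cite[Th.\ 1.2, Cor.\ 4.13]{LB} and the non-amenability of $M$. Thus Theorem \ref{thm-normal} takes the place, in general, of the alternative ``amenable or co-amenable'' of \cite[Th.\ 1.2]{LB}. The group $R$ can be non-compact when $M$ has finite index \cite{LB-wr}, and it can be non-amenable when $M$ has infinite index (Example \ref{ex-SV}).

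\subsection*{Questions}

Question 1.5 of \cite{LB} asks for a group whose largest amenable URS is not a single point, and which is a lattice in a product of two non-discrete groups with dense and injective projections. By Theorem \ref{thm-main} there is no such group in $\cM$. We do not settle that question in general. The image in Example \ref{ex-alt} is dense rather than discrete, which leaves the following open as well.

\begin{quest}
Can an infinitely generated simple group with a faithful micro-supported action be a lattice in a product of two non-compact groups?
\end{quest}

\subsection*{Outline of proofs and organization}

Section \ref{sec-prelim} contains preliminaries. The main one is that, under any embedding of $\Gamma$ in a topological group, elements close to the identity cannot move a given open subset of $X$ off itself.

Section \ref{sec-tdlc} is the core of the article. Given a dense embedding of $\Gamma$ in a non-discrete totally disconnected locally compact group, we construct an open set $W\subseteq X$ that is invariant under all elements close to the identity and has infinitely many disjoint translates. It is built from the open sets fixed by the elements of a single coset of a commensurated subgroup.

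The theorems are proved in Section \ref{sec-proofs}. If $\Gamma$ injected in both factors, we would take such a set $W$ for the first factor. Recurrence would then give an element that moves $W$ off itself and is close to the identity in the second factor, which is impossible. Section \ref{sec-ex} contains the examples.

\section{Preliminaries}\label{sec-prelim}

\subsection{Conventions and terminology}

Locally compact groups are Hausdorff and second countable, and \textbf{tdlc} stands for totally disconnected locally compact. By van Dantzig's theorem, the compact open subgroups of a tdlc group form a basis of identity neighbourhoods. The identity component of $G$ is $G^0$. The groups $\Gamma$ and $M$ are abstract groups, and homomorphisms defined on them are not subject to any continuity requirement. We write $[g,h]=ghg^{-1}h^{-1}$.

Let $\Gamma$ act faithfully on a Hausdorff space $X$. We put $\supp(g)=\{x: gx\neq x\}$. For $W\subseteq X$ open, $\Gamma_W$ is the subgroup of elements with support in $W$, and $\Fix_\Gamma(W)$ is the subgroup of elements fixing $W$ pointwise. These two subgroups commute.

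An open set is \textbf{regular} if it is the interior of its closure. The regular open sets form a Boolean algebra. Disjoint open sets remain disjoint when each is replaced by the interior of its closure.

\subsection{Cofinite subgroups}

\begin{lem}\label{lem-cof}
Let $\Delta$ be a cofinite subgroup of a locally compact group $G$.
\begin{enumerate}[label=(\alph*)]
\item If $J$ is a closed subgroup containing $\Delta$, then $\Delta$ is cofinite in $J$.
\item If $\pi:G\to G'$ is a continuous morphism with cofinite image, then $\pi(\Delta)$ is cofinite in $G'$.
\item If $O$ is an open subgroup, then $\Delta\cap O$ is cofinite in $O$.
\item If $\Delta$ is finite, then $G$ is compact. Every closed normal subgroup containing $\Delta$ is cocompact.
\item If $O$ is an open subgroup and $(g_n)$ is an infinite sequence in $G$, then $\Delta$ meets $Og_i^{-1}g_jO$ for some $i\neq j$.
\end{enumerate}
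\end{lem}

\begin{proof}
Let $L=\overline\Delta$, and let $\mu$ be the invariant probability measure on $G/L$. It has full support. We use that, for closed subgroups $L\leq J\leq G$, the group $L$ is cofinite in $G$ if and only if $L$ is cofinite in $J$ and $J$ is cofinite in $G$ \cite[Lem.\ 1.6]{Rag}. This gives (a).

For (b), the push-forward of $\mu$ to $\overline{\pi(G)}/\overline{\pi(\Delta)}$ is invariant under a dense subgroup, hence invariant, and we apply the same fact. For (c), restrict $\mu$ to the open orbit $OL/L$, and note that $\Delta\cap O$ is dense in $L\cap O$. Statement (d) holds because a group with finite Haar measure is compact.

In (e), the sets $g_nOL/L$ all have the same positive measure, so two of them intersect. Then the open set $Og_i^{-1}g_jO$ meets $L$, and hence $\Delta$.
\end{proof}

\subsection{Micro-supported actions}

In this subsection $\Gamma$ has a faithful micro-supported action on a Hausdorff space $X$. Then $X$ has no isolated point, so every non-empty open set contains infinitely many disjoint non-empty open sets. We will use the classical double commutator identity:
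\begin{equation}\label{eq-comm}
[[g,a],h]=[g,h]\qquad\text{if } g,h\in\Gamma_W \text{ and } aW\cap W=\emptyset.
\end{equation}
It holds because $[g,a]$ is the product of $g$ with an element supported in $aW$.

\begin{lem}\label{lem-icc}
For every non-empty open set $W$, each non-trivial element of $\Gamma_W$ has infinitely many conjugates in $\Gamma_W$. In particular $\Gamma_W$ is infinite and non-abelian.
\end{lem}

\begin{proof}
Let $1\neq g\in\Gamma_W$, and choose a non-empty open set $V\subseteq W$ with $gV\cap V=\emptyset$. The group $\Gamma_V$ is infinite, as it contains infinitely many non-trivial elements with disjoint supports. No non-trivial $h\in\Gamma_V$ commutes with $g$, since $ghg^{-1}$ is supported in $gV$. So the conjugates of $g$ by the elements of $\Gamma_V$ are pairwise distinct.
\end{proof}

The next lemma is a version for topological groups of an argument used for commensurated subgroups in \cite{LBW} and \cite[Prop.\ 4.11]{LB}.

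\begin{lem}\label{lem-weak}
Suppose that $\Gamma$ is a subgroup of a Hausdorff topological group $H$, and let $W\subseteq X$ be open and non-empty.
\begin{enumerate}[label=(\alph*)]
\item There is an identity neighbourhood $O$ in $H$ such that $aW\cap W\neq\emptyset$ for all $a\in\Gamma\cap O$.
\item If $(a_n)$ is an infinite sequence in $\Gamma$ that is relatively compact in $H$, then the sets $a_nW$ are not pairwise disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $g,h\in\Gamma_W$ that do not commute. The set $O=\{u\in H:[[g,u],h]\neq[g,h]\}$ is open and contains $1$, and (a) follows from \eqref{eq-comm}. In (b), the sequence has a cluster point, so $a_i^{-1}a_j\in O$ for some $i\neq j$.
\end{proof}

\begin{lem}\label{lem-M}
Let $M$ be a simple normal subgroup of $\Gamma$ with trivial centralizer.
\begin{enumerate}[label=(\alph*)]
\item The action of $M$ on $X$ is micro-supported.
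\item Every homomorphism from $M$ to a compact group, or to a connected locally compact group, is trivial.
\item If $\Gamma$ is a subgroup of a locally compact group $G$, then $\Gamma\cap G^0=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $W$ be a non-empty open set. Since $M$ does not centralize $\Gamma_W$, some $a\in M$ moves a point of $W$. Choose a non-empty open set $V\subseteq W$ with $aV\cap V=\emptyset$. By \eqref{eq-comm}, $M$ contains the non-trivial group $[\Gamma_V,\Gamma_V]$.

(b) We first check that $M$ does not embed in any $\mathrm{GL}_n(\mathbb{C})$. Take disjoint non-empty open sets $W_1,W_2,\ldots$ and non-commuting elements $g_k,h_k\in M_{W_k}$. The element $h_{k+1}$ commutes with $g_1,\ldots,g_k$ but not with $g_{k+1}$. So the commutants of the sets $\{g_1,\ldots,g_k\}$ would form an infinite strictly decreasing sequence of subspaces of the matrix algebra, which is impossible.

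As $M$ is simple, all its finite-dimensional representations are therefore trivial. The compact case follows from the Peter--Weyl theorem. In a connected locally compact group, continuous morphisms to connected Lie groups separate points \cite{MZ}. The adjoint representation of a connected Lie group has abelian kernel, so the connected case follows as well.

(c) If the normal subgroup $\Gamma\cap G^0$ were non-trivial it would contain $M$, contrary to (b).
\end{proof}

By (a), every group between $M$ and a group $\Gamma$ in $\cM$ also belongs to $\cM$, with the same monolith.

\section{Dense embeddings in totally disconnected groups}\label{sec-tdlc}

Throughout this section, $\Gamma$, $M$ and $X$ are as in Definition \ref{def-class}, and $\Gamma$ is a dense subgroup of a tdlc group $H$.

A subgroup of $\Gamma$ is called \textbf{basic} if it has the form $\Lambda=\Gamma\cap U$, where $U$ is a compact open subgroup of $H$. Finite intersections and $\Gamma$-conjugates of basic subgroups are basic. Each double coset $\Lambda g\Lambda$ is a finite union of left cosets of $\Lambda$. By Lemma \ref{lem-M}(b), no basic subgroup contains $M$.

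\begin{defi}
We denote by $\A$ the collection of regular open subsets of $X$ that are invariant under some basic subgroup.
\end{defi}

This is a $\Gamma$-invariant Boolean algebra. Our aim is to show that it is large.

\subsection{Open sets attached to cosets}

Fix a basic subgroup $\Lambda$. For a coset $c\in\Gamma/\Lambda$, let $\Omega(c)$ be the open set of points $x\in X$ such that some element of $c$ fixes a neighbourhood of $x$ pointwise. Put
\[ P(c)=X\setminus\overline{\Omega(c)}. \]

\begin{lem}\label{lem-P}
Let $g\in\Gamma$.
\begin{enumerate}[label=(\alph*)]
\item We have $\Omega(ag\Lambda)=a\,\Omega(g\Lambda)$ for all $a\in\Lambda$, and $\Omega(g^{-1}\Lambda)=g^{-1}\Omega(g\Lambda)$.
\item The set $P(g\Lambda)$ belongs to $\A$.
\item If $g$ is supported in a regular open set $W$, then $P(g\Lambda)\subseteq W$.
\end{enumerate}
\end{lem}

\begin{proof}
The coset $ag\Lambda$ is the conjugate of the set $g\Lambda$ by $a$. The map $f\mapsto g^{-1}f^{-1}g$ is a bijection from $g\Lambda$ to $g^{-1}\Lambda$. This proves (a).

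The set $P(g\Lambda)$ is the interior of a closed set, so it is regular. By (a) it is invariant under the basic subgroup $\Lambda\cap g\Lambda g^{-1}$, which gives (b).

In (c) we have $X\setminus\overline W\subseteq\Omega(g\Lambda)$. So $P(g\Lambda)$ is an open subset of $\overline W$, and it lies in $W$ by regularity.
\end{proof}

When the sets $P(c)$ are empty, fixators of small open sets are large modulo $\Lambda$:

\begin{lem}\label{lem-approx}
Let $S$ be a finite subset of $\Gamma$ such that $P(s\Lambda)=\emptyset$ for all $s\in S$. Then every non-empty open set $V_0$ contains a non-empty open set $V$ such that
\[ \langle S\rangle\subseteq\Lambda\cdot\Fix_\Gamma(V). \]
\end{lem}

\begin{proof}
Write $\Sigma=\Lambda(S\cup S^{-1})\Lambda$ as a finite union of left cosets $c_1,\ldots,c_k$. By Lemma \ref{lem-P}(a), each $\Omega(c_i)$ is dense in $X$. So we can choose successively non-empty open sets $V_0\supseteq V_1\supseteq\cdots\supseteq V_k$ and elements $f_i\in c_i$ such that $f_i$ fixes $V_i$ pointwise. Put $V=V_k$ and $D=\langle f_1,\ldots,f_k\rangle\leq\Fix_\Gamma(V)$. Then
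\[ D\Lambda\Sigma=D\Sigma=\bigcup_i Df_i\Lambda\subseteq D\Lambda. \]
The set $D\Lambda$ contains $1$ and is stable under right multiplication by $S\cup S^{-1}$, so it contains $\langle S\rangle$. Taking inverses gives $\langle S\rangle\subseteq\Lambda D$.
\end{proof}

\begin{prop}\label{prop-base}
Every non-empty regular open subset of $X$ contains a non-empty element of $\A$.
\end{prop}

\begin{proof}
Suppose that $W$ is a counterexample. Then so are all translates of $W$. By Lemma \ref{lem-P}, we have $P(s\Lambda)=\emptyset$ for every $s$ in $\bigcup_{m\in M}M_{mW}$. This union generates $M$, because $M$ is simple and $M_W\neq1$. So Lemma \ref{lem-approx} gives the following:
\begin{itemize}
\item[$(*)$] for every finitely generated subgroup $\Delta\leq M$ and every non-empty open set $V_0$, there is a non-empty open set $V\subseteq V_0$ with $\Delta\subseteq\Lambda\cdot\Fix_\Gamma(V)$.
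\end{itemize}

Assume (W), and let $V_0$ be wandering for $t\in M$. Apply $(*)$ to $\langle t\rangle$ and $V_0$. For each $n$ we get $a_n\in\Lambda$ with $a_nV=t^nV$. These sets are pairwise disjoint, which contradicts Lemma \ref{lem-weak}(b).

Assume (F), and apply $(*)$ to $M$. Since $\Fix_\Gamma(V)$ centralizes $M_V$, every $M$-conjugate of an element $b\in M_V$ is a $\Lambda$-conjugate of $b$. Take $1\neq g\in M_V$. By Lemma \ref{lem-icc} applied to $M$, the element $g$ has infinitely many conjugates in $M_V$. They all lie in $\Lambda g\Lambda$, so two of them lie in the same left coset of $\Lambda$. This yields a non-trivial element $b\in M_V\cap\Lambda$. All $M$-conjugates of $b$ then belong to $\Lambda$. Hence $M\leq\Lambda$ by simplicity, a contradiction.
\end{proof}

\subsection{Invariant open sets with many disjoint translates}

In case (F), the last step of the following proof adapts the idea that Caprace--Reid--Willis \cite{CRW} use to find compressible open sets for compactly generated simple tdlc groups. Compare also \cite[Th.\ 1.1]{CLB}.

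\begin{prop}\label{prop-key}
If $H$ is not discrete, then some non-empty element of $\A$ has infinitely many pairwise disjoint $\Gamma$-translates.
\end{prop}

\begin{proof}
In case (W), apply Proposition \ref{prop-base} to the interior of the closure of a wandering open set. From now on we assume (F). Since $H$ is not discrete and $\Gamma$ is dense, no basic subgroup is trivial.

\smallskip
\emph{Step 1: we may assume that the action of $\Gamma$ on $\A$ extends to a faithful action of $H$ with open stabilizers.}

Let $A\in\A$ be invariant under $\Gamma\cap U$. Since $H=\Gamma U$, the map $\gamma\mapsto\gamma A$ extends uniquely to a locally constant map $H\to\A$. By density these extensions define an action of $H$ on the set $\A$, with open stabilizers. Let $K$ be its kernel.

A non-trivial element of $\Gamma$ moves some non-empty regular open set off itself, so it acts non-trivially on $\A$ by Proposition \ref{prop-base}. Hence $K\cap\Gamma=1$. In particular $K$ is not open. So $\Gamma$ is a dense subgroup of the non-discrete tdlc group $H/K$. The algebra associated with $H/K$ is contained in $\A$, and it contains $\A$ because $H/K$ acts on $\A$ with open stabilizers. We may therefore replace $H$ by $H/K$.

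\smallskip
\emph{Step 2: we have $\Lambda\cap M_A\neq1$ for every basic subgroup $\Lambda$ and every non-empty $A\in\A$.}

Suppose that $\Lambda\cap M_A=1$. After shrinking $\Lambda$, we may assume that it preserves $A$, and hence normalizes $M_A$. Take $1\neq g\in M_A$. For $a\in\Lambda\cap g^{-1}\Lambda g$, the commutator $[g,a]$ lies in $\Lambda\cap M_A$. So $g$ is centralized by a basic subgroup.

The elements of $M$ that are centralized by some basic subgroup form a normal subgroup of $M$, which must then be $M$. Since $M$ is finitely generated, a single basic subgroup centralizes $M$. This basic subgroup is trivial, a contradiction.

\smallskip
\emph{Step 3: conclusion.}

Let $S$ be a finite symmetric generating set of $M$, and let $U$ be a compact open subgroup of $H$. Put $\Lambda=\Gamma\cap U$ and $U'=U\cap\bigcap_{s\in S}s^{-1}Us$. The group $U$ acts on $\A$ faithfully and with finite orbits, and $U\setminus U'$ is compact. So there is a finite $U$-invariant subset of $\A$ whose pointwise stabilizer in $U$ is contained in $U'$. Let $Q_1,\ldots,Q_r\in\A$ be the atoms of the Boolean algebra generated by this subset. They are non-empty, pairwise disjoint, and permuted by $\Lambda$. An element of $\Lambda\setminus U'$ permutes them non-trivially, so its support contains some $Q_j$.

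Let $A\in\A$ be non-empty. By Step 2 there is a non-trivial element $b\in\Lambda\cap M_A$. Some $M$-conjugate of $b$ lies in $\Lambda\setminus U'$. Indeed, otherwise the set of $M$-conjugates of $b$ lying in $\Lambda$ would be contained in $U'$, and hence stable under conjugation by $S$. It would then be the whole conjugacy class of $b$ in $M$, and we would get $M\leq\Lambda$. It follows that $A$ contains an $M$-translate of some $Q_j$.

Finally, by Proposition \ref{prop-base} there are infinitely many pairwise disjoint non-empty elements of $\A$. Infinitely many of them contain a translate of the same $Q_j$, and this $Q_j$ is the required set.
\end{proof}

\section{The proofs of Theorems \ref{thm-EP}, \ref{thm-main} and \ref{thm-normal}}\label{sec-proofs}

\subsection{The proof of Theorem \ref{thm-main}}

Suppose that neither $\varphi_1$ nor $\varphi_2$ is trivial on $M$. Then both are injective. By Lemmas \ref{lem-M}(c) and \ref{lem-cof}(b), we may replace each $G_i$ by $G_i/G_i^0$. By Lemma \ref{lem-cof}(a), we may then replace $G_i$ by the closure of $\varphi_i(\Gamma)$. So each $\varphi_i$ is now a dense embedding in a tdlc group, and the image of $\Gamma$ in $G_1\times G_2$ is still cofinite.

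If $G_1$ is discrete, then $1\times G_2$ is an open subgroup that meets the image of $\Gamma$ trivially. So $G_2$ is compact by Lemma \ref{lem-cof}(c),(d), which contradicts Lemma \ref{lem-M}(b).

Hence $G_1$ is not discrete. Proposition \ref{prop-key} provides a non-empty open set $W\subseteq X$, a compact open subgroup $U_1\leq G_1$ and a sequence $(\delta_n)$ in $\Gamma$, such that $W$ is invariant under $\Lambda=\varphi_1^{-1}(U_1)$ and the sets $\delta_nW$ are pairwise disjoint. Lemma \ref{lem-weak}(a) provides a compact open subgroup $U_2\leq G_2$ such that
\begin{equation}\label{eq-U2}
\gamma W\cap W\neq\emptyset\qquad\text{for all }\gamma\in\varphi_2^{-1}(U_2).
\end{equation}

Apply Lemma \ref{lem-cof}(e) to the open subgroup $U_1\times U_2$ and the sequence $(\varphi_1(\delta_n),1)$. We obtain $\gamma\in\Gamma$ and $\delta=\delta_i^{-1}\delta_j$, with $i\neq j$, such that
\[ \varphi_1(\gamma)\in U_1\varphi_1(\delta)U_1\qquad\text{and}\qquad\varphi_2(\gamma)\in U_2. \]
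Since $\varphi_1(\Lambda)$ is dense in $U_1$, these two groups have the same orbits on the discrete set $G_1/U_1$. So $\varphi_1(\gamma)\in\varphi_1(a\delta)U_1$ for some $a\in\Lambda$, that is, $\gamma\in a\delta\Lambda$. Therefore
\[ \gamma W\cap W=a(\delta W\cap W)=\emptyset, \]
which contradicts \eqref{eq-U2}. \qed

\subsection{Lattices in products}

\begin{thm}\label{thm-prod}
Let $\Gamma$ be a group in $\cM$, with monolith $M$, and suppose that $\Gamma$ is a lattice in $G$.
\begin{enumerate}[label=(\alph*)]
\item For every continuous morphism with dense image $G\to G_1\times G_2$ to a product of locally compact groups, $M$ has trivial image in one of the factors. If $\Gamma/M$ is finite, this factor is compact.
\item If $G$ is a direct product of two non-compact groups, then every finite subset of $M$ has infinite centralizer in $\Gamma$. In particular $M$ is not finitely generated.
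\end{enumerate}
\end{thm}

\begin{proof}
(a) By Lemma \ref{lem-cof}(b), the image of $\Gamma$ is cofinite in $G_1\times G_2$ and in each factor. The first claim is Theorem \ref{thm-main}, and the second follows from Lemma \ref{lem-cof}(d).

(b) Write $G=G_1\times G_2$ with both factors non-compact. By (a) we may assume that $M\leq G_1\times1$. Let $H$ be the closure of the projection of $\Gamma$ to $G_1$, so that $\Gamma$ is a lattice in $H\times G_2$. The group $M$ is a discrete, hence closed, subgroup of $H$. It is normalized by a dense subgroup of $H$, so it is normal in $H$. Every element of a discrete normal subgroup has an open centralizer.

Thus for a finite subset $\Sigma\subseteq M$, the group $O=C_H(\Sigma)\times G_2$ is open in $H\times G_2$ and non-compact. By Lemma \ref{lem-cof}(c),(d), the group $\Gamma\cap O$ is infinite, and it centralizes $\Sigma$.
\end{proof}

Corollary \ref{cor-simple} is the case $\Gamma=M$ of part (a), under assumption (F).

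\subsection{The proof of Theorem \ref{thm-EP}}

\begin{prop}\label{prop-EP}
Let $\Gamma$ have a faithful, minimal and extremely proximal action on a compact space $Z$ that is not topologically free. Let $E$ be its envelope, and put $M=[E,E]$.
\begin{enumerate}[label=(\alph*)]
\item The group $\Gamma$ belongs to $\cM$, with monolith $M$, and satisfies (W).
\item For every $\gamma\in E$ there is a finite subset $\Sigma\subseteq M$ such that $C_\Gamma(\Sigma)\leq C_\Gamma(\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the following facts from \cite[Lem.\ 4.3, Prop.\ 4.6]{LB}. The action of $\Gamma$ on $Z$ is micro-supported. The group $M$ is the smallest non-trivial normal subgroup of $\Gamma$, and it has trivial centralizer. Finally, $M$ is simple provided that its action on $Z$ is extremely proximal.

(a) We first show that $M$ can map any proper closed set $C$ into any non-empty open set $V$. Fix $m\in M$ and a non-empty open set $B$ with $mB\cap B=\emptyset$. Suppose first that $C\cap V=\emptyset$. Choose $g\in\Gamma$ with $g(Z\setminus V)\subseteq B$. Then $g^{-1}mg\in M$ moves $Z\setminus V$ off itself, so it maps $C$ into $V$. If $V\not\subseteq C$, apply this to $V\setminus C$. If $V\subseteq C$, first map $C$ into $Z\setminus C$, and then map the resulting closed set, which is disjoint from $V$, into $V$.

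So the action of $M$ is minimal and extremely proximal, and $M$ is simple. Take three disjoint non-empty open sets $V,W,Y$, and $t\in M$ with $t(Z\setminus Y)\subseteq V$. Then $t^nW\subseteq V$ for all $n\geq1$, so $W$ is wandering for $t$.

(b) It suffices to treat an element $\gamma$ that fixes a non-empty open set $Y$ pointwise, since these generate $E$. Put $W=\supp(\gamma)\subseteq Z\setminus Y$. Choose disjoint non-empty open sets $Y_1,Y_2\subseteq Y$, and $m_1,m_2\in M$ with $m_i(Z\setminus Y)\subseteq Y_i$. The element $k_i=[\gamma,m_i]\in M$ agrees with $\gamma$ on $W$, and its support is $W\cup m_iW$. Hence $\supp(k_1)\cap\supp(k_2)=W$. An element of $\Gamma$ that commutes with $k_1$ and $k_2$ therefore preserves $W$, and so it commutes with $\gamma$. We take $\Sigma=\{k_1,k_2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-EP}]
By Proposition \ref{prop-EP}(a), Theorem \ref{thm-prod} applies with $M=[E,E]$. This gives (a). It also gives (c), whose assumption says that $\Gamma/M$ is finite.

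For (b), note that $E$ has trivial centralizer, so a finite generating set of $E$ has finite centralizer. If any finite subset of $E$ has finite centralizer, then so does some finite subset of $M$, by Proposition \ref{prop-EP}(b). We conclude with Theorem \ref{thm-prod}(b).
\end{proof}

\subsection{The proof of Theorem \ref{thm-normal}}

(a) Let $\mathcal N$ be the set of closed normal subgroups of $G$ that meet $\Gamma$ trivially. Equivalently, these are the closed normal subgroups that do not contain $M$. We must show that $\mathcal N$ has a largest element, and that this element contains $G^0$.

If $N\in\mathcal N$, then the preimage of $(G/N)^0$ in $G$ contains $N$ and $G^0$, and it belongs to $\mathcal N$ by Lemma \ref{lem-M}(c). So we may pass to $G/G^0$, in which $\Gamma$ is again a cofinite subgroup, and assume that $G$ is tdlc. Fix a compact open subgroup $U$.

We claim that $\mathcal N$ is directed. Let $N_1,N_2\in\mathcal N$, put $N=\overline{N_1N_2}$, and suppose that $M\leq N$. The subgroup $G'=UN$ is open, so $\Gamma'=\Gamma\cap G'$ is cofinite in $G'$. It contains $M$, so it belongs to $\cM$. Consider the diagonal morphism
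\[ \pi:G'\longrightarrow G'/N_1\times G'/N_2. \]
The closure of $\pi(N_1N_2)$ is $N/N_1\times N/N_2$, which is a cocompact normal subgroup of the target. Hence $\pi$ has cofinite image, and $\pi(\Gamma')$ is cofinite by Lemma \ref{lem-cof}(b). But $\Gamma'$ injects into both factors, which contradicts Theorem \ref{thm-main}. So $N\in\mathcal N$, and the claim is proved.

Let $R$ be the closure of the union of the members of $\mathcal N$. It is a closed normal subgroup, contained in the directed union of the open subgroups $UN$, $N\in\mathcal N$. Suppose that $M\leq R$. Then each finitely generated subgroup $\Delta\leq M$ lies in $UN$ for some $N\in\mathcal N$. So $\Delta$ has relatively compact image in $G/N$, a group in which $\Gamma$ embeds. In case (F), taking $\Delta=M$ contradicts Lemma \ref{lem-M}(b). In case (W), taking $\Delta=\langle t\rangle$, where $t$ has a wandering open set, contradicts Lemma \ref{lem-weak}(b). Hence $R\in\mathcal N$, which proves (a).

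\smallskip
(b) Now $M$ is cofinite in $G$, so every closed normal subgroup containing $M$ is cocompact. The subgroup $R$ is not cocompact, by Lemma \ref{lem-M}(b). So $R$ is the largest closed normal subgroup that is not cocompact.

For the second claim we may assume that $R=1$. Let $L$ be the smallest closed normal subgroup of $G$ containing $M$. It is cocompact, and by (a) it is the smallest non-trivial closed normal subgroup of $G$. The group $M$ belongs to $\cM$ and is cofinite in $L$, so what we have already proved applies to the pair $M\leq L$. Let $R_L$ be the largest closed normal subgroup of $L$ that is not cocompact in $L$. It is invariant under all automorphisms of the topological group $L$, so it is normal in $G$. It does not contain $M$, so $R_L=1$.

Thus every non-trivial closed normal subgroup of $L$ contains $M$. The intersection of these subgroups is then non-trivial and normal in $G$, so it equals $L$. This means that $L$ is topologically simple. \qed

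\section{Examples}\label{sec-ex}

\subsection{Lattices in products with a non-injective projection}

The mechanism of the first example is similar to that of \cite[Ex.\ 6.3]{LB}, and of the examples without property (NbC) in \cite{BFS}.

\begin{ex}\label{ex-SV}
Let $S$ be a countably infinite set, and let $Z=(\{0,1\}^{\mathbb N})^S$. A \emph{brick} is a subset of $Z$ obtained by prescribing finite prefixes for finitely many of the coordinates $x_s$. The Brin--Thompson group $SV$ consists of the homeomorphisms of $Z$ that act by prefix replacements on each brick of some finite partition of $Z$ into bricks. It is a countable simple group \cite{BZ}. It can map the complement of any brick into any brick, and it has non-trivial elements fixing a brick pointwise. So its action is minimal, extremely proximal and not topologically free.

The group $\mathrm{Sym}(S)$ acts on $Z$ by permuting coordinates, and it normalizes $SV$. Each element of $SV$ commutes with the pointwise stabilizer of a finite subset of $S$. A non-trivial permutation of $S$ does not agree with an element of $SV$ on any brick.

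Let $Q$ be a lattice in a product $H_1\times H_2$ with $H_2$ non-compact. Suppose that $H_1$ acts on $S$ with open stabilizers, and that the resulting action of $Q$ on $S$ is faithful. Then $\Gamma=SV\rtimes Q$ acts faithfully on $Z$ and satisfies the standing assumptions of Theorem \ref{thm-EP}, with $E=M=SV$. Give $SV$ the discrete topology and put
\[ G=(SV\rtimes H_1)\times H_2. \]
This is a product of two non-compact locally compact groups. The group $\Gamma$ is the preimage of $Q$ under the quotient of $G$ by the discrete normal subgroup $SV$, so it is a lattice in $G$. Here are two instances.
\begin{enumerate}[label=(\roman*)]
\item Take $Q=\mathbb Z$, embedded diagonally in the product $\mathbb Z_2\times\mathbb Z$ of the $2$-adic integers and the integers, and $S=\bigsqcup_n\mathbb Z/2^n\mathbb Z$. Then $E$ is co-amenable in $\Gamma$. So co-amenability cannot replace the assumption in Theorem \ref{thm-EP}(b).
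\item Take $Q=\PSL_2(\mathbb Z[1/p])$ in $\PSL_2(\mathbb Q_p)\times\PSL_2(\mathbb R)$, and let $S$ be the vertex set of the Bruhat--Tits tree. Both factors of $G$ are non-amenable, so $G$ has two disjoint non-trivial boundaries. The subgroup $R$ of Theorem \ref{thm-normal} contains $\PSL_2(\mathbb R)$.
\end{enumerate}
\end{ex}

\subsection{The role of conditions (W) and (F)}

\begin{ex}\label{ex-alt}
Let $X=\{0,1\}^{\mathbb N}$. For $k\geq3$, let $M_k$ be the alternating group of the set $\{0,1\}^k$, acting on the first $k$ coordinates. The increasing union $M=\bigcup_kM_k$ is a simple locally finite group, and its action on $X$ is minimal and micro-supported. We show that $M$ embeds densely in a product of two non-compact tdlc groups, injectively in each factor.

For $\varepsilon\in\{0,1\}$, let $A_k^\varepsilon\leq M_{k+1}$ be the subgroup of elements that act as an element of $M_k$ on $\{x:x_{k+1}=\varepsilon\}$, and trivially elsewhere. Put $\Lambda_k^\varepsilon=\langle A_l^\varepsilon: l\geq k\rangle$. These groups have the following properties.
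\begin{itemize}
\item The group $M_k$ normalizes $A_l^\varepsilon$ for all $l\geq k$, so it normalizes $\Lambda_k^\varepsilon$.
\item Consequently $\Lambda_k^\varepsilon=A_k^\varepsilon\Lambda_{k+1}^\varepsilon$, and $\Lambda_{k+1}^\varepsilon$ has finite index in $\Lambda_k^\varepsilon$.
\item The group $\Lambda_k^\varepsilon$ fixes every $x$ such that $x_l\neq\varepsilon$ for all $l>k$. As $k$ varies these points are dense in $X$, so $\bigcap_k\Lambda_k^\varepsilon=1$.
\end{itemize}
So for each $\varepsilon$, the subgroups $\Lambda_k^\varepsilon$ form a basis of identity neighbourhoods for a Hausdorff group topology on $M$, whose completion $G_\varepsilon$ is a tdlc group. It is non-compact by Lemma \ref{lem-M}(b).

Let $g\in M$. For all large $l$ we can write $g=a_lb_l$, with $a_l\in A_l^0$ and $b_l\in A_l^1$. Then $a_l\to1$ in $G_0$ and $b_l\to1$ in $G_1$. Under the diagonal embedding $M\to G_0\times G_1$, we therefore have $a_l\to(1,g)$ and $b_l\to(g,1)$. So the diagonal embedding has dense image.

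This shows that Theorem \ref{thm-main} fails if both (W) and (F) are dropped. Since $M$ is a lattice in itself, it also shows that finite generation is needed in Corollary \ref{cor-simple}.
\end{ex}

\end{document}
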